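\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\def\C{\mathscr{C}}
\def\X{\mathscr{X}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
\title{\Large\bf Rigid objects in extriangulated categories and cones of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ringel proved that exceptional representations of quivers are tree modules. We prove a theorem of this kind without any heredity assumption. Let $\X$ be a rigid subcategory of a Hom-finite Krull--Schmidt extriangulated category over an algebraically closed field. If an indecomposable rigid object is the cone of a morphism in $\X$, then it is the cone of a matrix whose nonzero entries belong to a prescribed basis and form a tree. In particular, over any bound quiver algebra, the minimal projective presentation of an indecomposable $\tau$-rigid module is given by a tree of paths. This holds whether or not the module can be reached by mutation. We deduce that $\tau$-rigid modules lift to Galois coverings with arbitrary group, that $g$-fans are invariant under cocycle twists, and that the $\tau$-rigid modules over any such algebra form a hyperfinite family in the sense of Elek.\\[0.3cm]
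\textbf{Key words:} Extriangulated category; Rigid object; Tree module; Galois covering\\[0.1cm]
\textbf{2020 Mathematics Subject Classification:} 16G20; 18G80; 15A21
\end{abstract}

\section{Introduction}

Rigid objects are the raw material of mutation. Their mutations in cluster categories model the mutations of clusters, and mutation with respect to a rigid subcategory leads to the triangulated subfactors of Iyama and Yoshino \cite{IY}. Zhou and Zhu \cite{ZZ} extended this construction to the extriangulated categories of Nakaoka and Palu \cite{NP}, which provide one setting for modules, two-term complexes and cluster categories.

Mutation does not, however, describe all rigid objects. Already for algebras with two simple modules, the mutation graph of two-term silting complexes can have any finite number of components \cite{AHIKM2}. We want a description of the rigid objects themselves. The closest earlier results are the following.

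\begin{itemize}
\item A rigid object is determined by its index, or $g$-vector. See Dehy and Keller \cite{DK} for $2$-Calabi--Yau categories, and Derksen and Fei \cite{DF} and Adachi, Iyama and Reiten \cite{AIR} for two-term complexes. The reason is that the presentation of a rigid object has an open orbit. This describes the object by a general matrix.

\item For path algebras there is a sparse description. Ringel \cite{R} proved that an exceptional representation has a basis whose coefficient quiver is a tree. His proof rests on Schofield induction, which uses heredity.

\item Some consequences of such a description are known separately. Rigid modules are gradable for $\mathbb Z$-gradings; see Keller, Murfet and Van den Bergh \cite{KMV}. Paquette, Rock and Y{\i}ld{\i}r{\i}m \cite{PRY} proved that rigid modules lift to Galois coverings whose group is finitely generated and free. Eckert \cite{Ec} used tree bases to show that the preprojective and the preinjective modules over generalized Kronecker algebras form hyperfinite families.
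\end{itemize}

The main result of this article is a tree theorem for extriangulated categories (Theorem \ref{main}). It needs no enhancement, no Calabi--Yau property and no reachability assumption. For algebras it reads as follows (Corollary \ref{tau}).

\medskip
\noindent\emph{Let $A=kQ/I$ be a bound quiver algebra over an arbitrary field, and let $M$ be an indecomposable $\tau$-rigid module. Then $M$ has a minimal projective presentation $P_1\to P_0$ whose matrix has only zeros and paths as entries, and the paths are the edges of a tree on the indecomposable summands of $P_0\oplus P_1$.}
\medskip

Both this statement and Ringel's theorem are special cases of one theorem on matrices over a bimodule (Theorem \ref{forest}). We give three applications. Every $\tau$-rigid module lifts to every Galois covering of bound quivers, with no condition on the group (Theorem \ref{cover}). The $g$-fan does not change under a cocycle twist (Theorem \ref{twist}). The family of all $\tau$-rigid modules is hyperfinite, whatever the representation type of $A$ (Theorem \ref{hyper}). For modules which only satisfy $\Ext^1_A(M,M)=0$, the tree theorem and the lifting theorem are false (Example \ref{sharp}).

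The reduction steps in the proof are classical. They are the regularization and the edge reduction of matrix problems, see Drozd \cite{D} and Crawley-Boevey \cite{CB}. We use them in the form of Belitskii's algorithm \cite{Be}, as developed by Sergeichuk \cite{S}. The relation between indecomposability and the number of linking entries of a canonical form is due to Xu and Zhang \cite{XZ}. What makes the method work here is that rigidity passes from each step to the next. It excludes the one step of the algorithm which introduces parameters, and it forces the outcome of all other steps.

The proof also decides whether a given integral vector is the $g$-vector of a rigid object (Remark \ref{algorithm}). It does so for one vector at a time. We do not settle Demonet's conjecture, which asserts that an algebra is $\tau$-tilting finite if the answer is positive for every vector; see \cite{MP} for its role in the brick--Brauer--Thrall conjectures.

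This article is organized as follows. In Section 2 we translate rigidity in an extriangulated category into a condition on a morphism. In Section 3 we prove the tree theorem and give examples. Section 4 contains the applications.

\section{Preliminaries}

Throughout, $k$ is a field. Categories are $k$-linear, Hom-finite and Krull--Schmidt. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. Algebras and modules are finite dimensional, modules are right modules, and $k$ acts centrally on bimodules. An algebra is \emph{elementary} if its quotient by the radical is a product of copies of $k$.

Let $(\C,\E,\mathfrak s)$ be an extriangulated category \cite[Definition 2.12]{NP}. We write $\E$-triangles as
\begin{equation}\label{tri}
X_1\xrightarrow{\ f\ }X_0\xrightarrow{\ p\ }M\overset{\delta}{\dashrightarrow}.
\end{equation}
Besides the additivity of $\mathfrak s$, we use the following facts.

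\begin{lemma}[{\cite[(ET3), Propositions 3.3 and 3.7]{NP}}]\label{basic}
Let \eqref{tri} be an $\E$-triangle.
\begin{itemize}
\item[\rm(1)] The sequences
$$\C(-,X_1)\to\C(-,X_0)\to\C(-,M)\to\E(-,X_1),\qquad
\C(X_0,-)\to\C(X_1,-)\to\E(M,-)$$
are exact, where the last map sends $h$ to $h_*\delta$.
\item[\rm(2)] If $a_i\in\End(X_i)$ satisfy $a_0f=fa_1$, then there is $c\in\End(M)$ with $cp=pa_0$ and $c^*\delta=(a_1)_*\delta$.
\item[\rm(3)] If $a_0,a_1$ are automorphisms of $X_0,X_1$, then $a_0fa_1^{-1}$, $pa_0^{-1}$ and $(a_1)_*\delta$ form an $\E$-triangle.
\end{itemize}
\end{lemma}

\begin{definition}
An object $M$ is \emph{rigid} if $\E(M,M)=0$, and a subcategory $\X$ is \emph{rigid} if $\E(\X,\X)=0$. An \emph{$\X$-presentation} of $M$ is an $\E$-triangle \eqref{tri} with $X_0,X_1\in\X$. It is \emph{minimal} if $f$ lies in the radical of $\C$.
\end{definition}

\begin{lemma}\label{minimal}
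If $M$ has an $\X$-presentation, then it has a minimal one. If $M$ is indecomposable and \eqref{tri} is minimal, then the only pairs of idempotents $(e_0,e_1)$ with $e_0f=fe_1$ are $(0,0)$ and $(1,1)$.
\end{lemma}

\begin{proof}
Choose an $\X$-presentation \eqref{tri} in which $X_1$ has the least number of indecomposable summands. Suppose that $f$ is not radical. Then $X_1=X_1'\oplus Y$ with $Y\neq0$, where the projection $\rho\colon X_1\to Y$ factors through $f$. By Lemma \ref{basic}(1) we have $\rho_*\delta=0$. Hence $\delta$ is the direct sum of some $\delta'\in\E(M,X_1')$ and $0\in\E(0,Y)$. Realize $\delta'$ by $X_1'\to Z\to M$. Since $\mathfrak s$ is additive, $X_0\simeq Z\oplus Y$. Thus $Z\in\X$, which contradicts the choice of $X_1$.

For the second assertion, let $c$ be associated with $(e_0,e_1)$ by Lemma \ref{basic}(2). Then $1-c$ is associated with $(1-e_0,1-e_1)$. Since $\End(M)$ is local, we may assume that $c$ is invertible. From
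$$cp(1-e_0)=0\qquad\text{and}\qquad c^*(1-e_1)_*\delta=(1-e_1)_*(e_1)_*\delta=0$$
we obtain $p(1-e_0)=0$ and $(1-e_1)_*\delta=0$. By Lemma \ref{basic}(1), both $1-e_0$ and $1-e_1$ factor through $f$. They are radical idempotents, so they vanish.
\end{proof}

The next lemma is the usual open orbit argument, compare \cite{DK}.

\begin{lemma}\label{open}
Let $\X$ be a rigid subcategory and let \eqref{tri} be an $\X$-presentation of a rigid object $M$. Then every morphism $h\colon X_1\to X_0$ has the form $a_0f-fa_1$ with $a_i\in\End(X_i)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{basic}(1) three times. Since $(ph)_*\delta\in\E(M,M)=0$, we have $ph=h'f$ for some $h'\colon X_0\to M$. Since $\E(X_0,X_1)=0$, we have $h'=pa_0$ for some $a_0$. Then $p(a_0f-h)=0$, so $a_0f-h=fa_1$ for some $a_1$.
\end{proof}

\section{Rigid objects and trees}

\subsection{Basics on matrices over a bimodule}

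Let $\Lambda$ be an elementary algebra with radical $J$, and let $\varepsilon_1,\dots,\varepsilon_n$ be a complete set of primitive orthogonal idempotents. Thus $\Lambda=k\varepsilon_1\oplus\dots\oplus k\varepsilon_n\oplus J$. Let $L$ be a $\Lambda$-bimodule.

\begin{definition}
A basis $\B$ of $L$ is \emph{filtered} if each of its elements lies in some $\varepsilon_aL\varepsilon_b$, and there is a chain of sub-bimodules $L=L^0\supseteq L^1\supseteq\dots\supseteq L^m=0$, each spanned by a subset of $\B$, such that $JL^i+L^iJ\subseteq L^{i+1}$ for all $i<m$.
\end{definition}

Filtered bases exist: put $L^{i+1}=JL^i+L^iJ$ and lift bases of the spaces $\varepsilon_a(L^i/L^{i+1})\varepsilon_b$. We fix an arbitrary filtered basis $\B$.

Let $V$ be a nonempty finite set with a labelling $\lambda\colon V\to\{1,\dots,n\}$. Denote by $\Lambda_V$ the algebra of $V\times V$ matrices whose $(u,v)$-entry lies in $\varepsilon_{\lambda u}\Lambda\varepsilon_{\lambda v}$. The ideal $J_V$ and the $\Lambda_V$-bimodule $L_V$ are defined in the same way. We write $x\langle u,v\rangle$ for the matrix with entry $x$ in position $(u,v)$ and zeros elsewhere. The matrices $b\langle u,v\rangle$ with $b\in\B\cap\varepsilon_{\lambda u}L\varepsilon_{\lambda v}$ form a basis $\B_V$ of $L_V$. A subspace spanned by a subset of $\B_V$ is called a \emph{coordinate subspace}. For $r\in\Lambda_V$ and $w\in L_V$ we put $[r,w]=rw-wr$.

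\begin{definition}
Let $w\in L_V$.
\begin{itemize}
\item[(1)] The \emph{conjugates} of $w$ are the elements $rwr^{-1}$, where $r$ is a unit of $\Lambda_V$.
\item[(2)] We call $w$ \emph{rigid} if $[\Lambda_V,w]=L_V$. We call it \emph{indecomposable} if $0$ and $1$ are the only idempotents of $\Lambda_V$ commuting with $w$.
\item[(3)] The graph $\Gamma(w)$ has vertex set $V$. It has one edge joining $u$ and $v$, labelled by $b$, for each $b\langle u,v\rangle\in\B_V$ whose coefficient in $w$ is nonzero.
\item[(4)] We call $w$ a \emph{forest} if all its nonzero coefficients equal $1$ and $\Gamma(w)$ has no cycles. In particular, loops and multiple edges are excluded. A forest is a \emph{tree} if $\Gamma(w)$ is connected.
\end{itemize}
\end{definition}

We shall build a forest by joining components, always treating isomorphic components simultaneously. The following notion keeps track of them.

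A \emph{block system} consists of a partition $V=\bigsqcup_{i\in I}V_i$ into nonempty blocks, a partition of $I$ into nonempty \emph{classes}, and label preserving bijections $\pi_{ij}\colon V_j\to V_i$ for $i,j$ in the same class, such that $\pi_{ij}\pi_{jl}=\pi_{il}$. The elements
$$e_{ij}=\sum_{v\in V_j}\varepsilon_{\lambda v}\langle\pi_{ij}(v),v\rangle\in\Lambda_V$$
multiply as matrix units, and $\sum_ie_{ii}=1$. They span a subalgebra $S$, which is a product of full matrix algebras over $k$, one for each class. Every element of $\B_V$ lies in some $e_{ii}L_Ve_{jj}$. The set $\B_V\cup\{0\}$ is stable under left and right multiplication by the $e_{ij}$.

\begin{definition}\label{stage}
A \emph{stage} is a quadruple $(S,R,W,t)$ satisfying the following conditions.
\begin{itemize}
\item[(S1)] $S$ is the algebra of a given block system, and $R=S\oplus N$ is a subalgebra of $\Lambda_V$, where $N$ is a nilpotent ideal of $R$.
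\item[(S2)] $W\subseteq L_V$ is an $R$-sub-bimodule with a composition series consisting of coordinate subspaces.
\item[(S3)] $t\in L_V$ is a forest, and the components of $\Gamma(t)$ have the blocks $V_i$ as vertex sets.
\item[(S4)] $[S,t]=0$ and $[R,t]\subseteq W$.
\end{itemize}
An element $w\in t+W$ is \emph{rigid at this stage} if $[R,w]=W$.
\end{definition}

\begin{lemma}\label{initial}
Take the one-element subsets of $V$ as blocks and the nonempty fibres of $\lambda$ as classes. Then $(S,\Lambda_V,L_V,0)$ is a stage.
\end{lemma}

\begin{proof}
We have $\Lambda_V=S\oplus J_V$, and only (S2) needs an argument. Every subspace between $L^{i+1}$ and $L^i$ which is spanned by elements of $\B$ is a sub-bimodule. So we can refine the chain $(L^i)$ by removing one element of $\B$ at a time. The removal of $b\in\varepsilon_aL\varepsilon_{a'}$ gives a subquotient of $L_V$ which is the bimodule of scalar matrices of format $\lambda^{-1}(a)\times\lambda^{-1}(a')$. This is simple or zero.
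\end{proof}

\subsection{Reduction and the tree theorem}

\begin{construction}\label{step}
Let $(S,R,W,t)$ be a stage with $W\neq0$. Let $W'$ be the largest proper term of a series as in (S2), and put $\overline W=W/W'$. The ideal $N$ annihilates the simple bimodule $\overline W$ on both sides. Hence $\overline W$ is a simple $S$-bimodule, belonging to a class $c$ on the left and a class $d$ on the right.

Choose $\beta\in\B_V\cap W$ outside $W'$. It lies in $e_{i_0i_0}We_{j_0j_0}$ for some $i_0\in c$ and $j_0\in d$. Put
$$\beta_{ij}=e_{ii_0}\beta e_{j_0j}\in\B_V\cap W\qquad(i\in c,\ j\in d).$$
The images of these elements identify $\overline W$ with the bimodule of $c\times d$ matrices over $k$.

By (S4) there is a derivation
$$\partial\colon R\to\overline W,\qquad r\mapsto[r,t]+W',$$
and it vanishes on $S$. It is therefore a map of $S$-bimodules. So either $\partial(N)=\overline W$ or $\partial=0$. We distinguish three cases.

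\begin{itemize}
\item[(a)] $\partial(N)=\overline W$. Keep the block system, and put $S'=S$ and $t'=t$.

\item[(b)] $\partial=0$ and $c\neq d$. Choose subsets $c_1\subseteq c$ and $d_1\subseteq d$ of cardinality $\min(|c|,|d|)$, and a bijection $i\mapsto i^*$ from $c_1$ to $d_1$. Put $c_2=c\setminus c_1$, $d_2=d\setminus d_1$ and
$$t'=t+\sum_{i\in c_1}\beta_{ii^*}.$$
For each $i\in c_1$, unite $V_i$ and $V_{i^*}$ into one block. These new blocks form one class, with bijections $\pi_{ij}\sqcup\pi_{i^*j^*}$. Each of $c_2,d_2$ is a class if it is nonempty, and the other classes are unchanged. Let $S'$ be the algebra of this block system.

\item[(c)] $\partial=0$ and $c=d$. The construction stops.
\end{itemize}
In cases (a) and (b), define
$$\varphi\colon R\to\overline W,\quad r\mapsto[r,t']+W',\qquad\text{and}\qquad R'=\ker\varphi .$$
\end{construction}

\begin{lemma}\label{next}
In cases {\rm(a)} and {\rm(b)}, the map $\varphi$ is surjective and $(S',R',W',t')$ is a stage.
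\end{lemma}

\begin{proof}
Since $\varphi$ is a derivation, $R'$ is a subalgebra. By definition $[R',t']\subseteq W'$.

In case (a) we have $\varphi=\partial$ and $R'=S\oplus(N\cap\ker\partial)$. The factors of the given series of $W'$ are simple over $S$, hence over $R'$. The remaining conditions are unchanged.

Consider case (b). Let $q$ be the image of $t'-t$ in $\overline W$. With respect to $c=c_1\sqcup c_2$ and $d=d_1\sqcup d_2$ it is the matrix $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, and it has full rank because $c_2$ or $d_2$ is empty. For $s\in S$ with components $x$ and $y$ at the classes $c$ and $d$, and for $z\in N$, we have
$$\varphi(s+z)=xq-qy.$$
Since $c\neq d$, the matrices $x$ and $y$ can be chosen independently. So $\varphi$ is surjective.

(S1) The equation $xq=qy$ says that $x_{11}=y_{11}$, $x_{21}=0$ and $y_{12}=0$. Therefore $R'=S'\oplus U\oplus N$, where $U$ is spanned by the $e_{ij}$ with $(i,j)\in(c_1\times c_2)\cup(d_2\times d_1)$. The space $U$ is an ideal of square zero in $S'\oplus U$. Hence $U\oplus N$ is a nilpotent ideal of $R'$.

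(S2) Let $F$ be a factor of the given series of $W'$. It is the bimodule of scalar matrices whose rows and columns are indexed by two old classes. Its basis coming from $\B_V$ has exactly one element in each nonzero space $e_{ii}Fe_{jj}$. Divide the rows and the columns according to $c=c_1\sqcup c_2$ and $d=d_1\sqcup d_2$, whenever $c$ or $d$ occurs. On each side $R'$ acts by block triangular matrices, and it acts on each diagonal block through the full matrix algebra. Thus $F$ has a composition series over $R'$ whose factors are the resulting nonempty rectangles. The preimages of its terms are coordinate subspaces.

(S3) The new edge $\beta_{ii^*}$ joins the components $V_i$ and $V_{i^*}$ of $\Gamma(t)$. These components are different since $c\ne d$, and each component meets at most one new edge. So $t'$ is a forest with the required components.

(S4) Put $\sigma=t'-t$. For $i,j\in c_1$ we have
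$$(e_{ij}+e_{i^*j^*})\,\sigma=\beta_{ij^*}=\sigma\,(e_{ij}+e_{i^*j^*}).$$
The other matrix units of $S'$ annihilate $\sigma$ on both sides. Since $S'\subseteq S$ commutes with $t$, we get $[S',t']=0$.
\end{proof}

\begin{lemma}\label{key}
Keep the notation of Construction \ref{step}.
\begin{itemize}
\item[\rm(1)] In cases {\rm(a)} and {\rm(b)}, an element $w\in t'+W'$ is rigid at $(S',R',W',t')$ if and only if it is rigid at $(S,R,W,t)$.
\item[\rm(2)] Suppose that $w$ is rigid at $(S,R,W,t)$. Then case {\rm(c)} does not occur, and some conjugate of $w$ is rigid at $(S',R',W',t')$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $w-t'\in W'$, the composite of $[-,w]\colon R\to W$ with $W\to\overline W$ is $\varphi$. This map is surjective and has kernel $R'$. Hence $[R,w]=W$ if and only if $[R',w]=W'$.

(2) For a unit $r$ of $R$ we have
\begin{equation}\label{conj}
rwr^{-1}=w+[r,w]r^{-1}\in t+W,\qquad [R,rwr^{-1}]=r[R,w]r^{-1}=W .
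\end{equation}
So $rwr^{-1}$ is again rigid at $(S,R,W,t)$. By (1), it is enough to exclude (c) and to move $w$ into $t'+W'$ by such a conjugation. Let $\overline w$ be the image of $w-t$ in $\overline W$.

In case (a), choose $z\in N$ with $\partial z=-\overline w$. Since $N$ annihilates $\overline W$, formula \eqref{conj} shows that conjugation by $1+z$ replaces $\overline w$ by $\overline w+\partial z=0$.

Now let $\partial=0$. Then $[R,w]=W$ implies $[S,\overline w]=\overline W$. If $c=d$, all matrices in $[S,\overline w]$ have trace zero, a contradiction. So we are in case (b). The matrix $\overline w$ has full rank. Indeed, otherwise there are a nonzero row $\alpha$ and a nonzero column $\gamma$ with $\alpha\overline w=0$ and $\overline w\gamma=0$, and the nonzero linear form $y\mapsto\alpha y\gamma$ vanishes on $[S,\overline w]$. Hence some unit of $S$ conjugates $\overline w$ to the image of $t'-t$. This unit commutes with $t$, so it moves $w$ into $t'+W'$.
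\end{proof}

\begin{theorem}\label{forest}
Start from the stage of Lemma \ref{initial} and repeat Construction \ref{step}, with arbitrary choices.
\begin{itemize}
\item[\rm(1)] If case {\rm(c)} occurs, then $L_V$ has no rigid element.
\item[\rm(2)] Otherwise one reaches a stage $(S,R,0,t)$ in at most $\dim L_V$ steps. The forest $t$ is rigid, and every rigid element of $L_V$ is conjugate to $t$.
\end{itemize}
In particular, every indecomposable rigid element of $L_V$ is conjugate to a tree.
\end{theorem}

\begin{proof}
Each step lowers $\dim W$. The elements which are rigid at the initial stage are the rigid elements of $L_V$. If $w$ is one of them, Lemma \ref{key}(2) shows by induction that (c) never occurs, and that at every stage some conjugate of $w$ is rigid. At a stage with $W=0$ this conjugate equals $t$. Conversely, $t$ is rigid at $(S,R,0,t)$, and so at the initial stage by Lemma \ref{key}(1).

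Finally, the idempotents $e_{ii}$ commute with $t$. If $t$ is indecomposable, there is only one block, and $\Gamma(t)$ is connected by (S3).
\end{proof}

We return to an extriangulated category $\C$. Let $U=U_1\oplus\dots\oplus U_n$ be a sum of pairwise non-isomorphic indecomposable objects with $\End(U_a)/\rad\End(U_a)=k$. The last condition is automatic if $k$ is algebraically closed. Then $A=\End(U)$ is elementary, with $\varepsilon_aA\varepsilon_b=\C(U_b,U_a)$. Fix a filtered basis $\B$ of the $A$-bimodule $A$. A morphism
$$f=(f_{uv})\colon X_1=\bigoplus_{v\in V^1}U_{\lambda v}\longrightarrow X_0=\bigoplus_{u\in V^0}U_{\lambda u}$$
is called a \emph{$\B$-tree} if each nonzero entry $f_{uv}$ belongs to $\B$, and the pairs $\{u,v\}$ with $f_{uv}\neq0$ are the edges of a tree with vertex set $V^0\sqcup V^1$.

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $\C$ be an extriangulated category, let $U$ and $\B$ be as above, and assume that $U$ is rigid. If an indecomposable rigid object $M$ has an $(\add U)$-presentation, then it has a minimal one
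$$X_1\xrightarrow{\ f\ }X_0\longrightarrow M\dashrightarrow$$
in which $f$ is a $\B$-tree.
\end{theorem}

\begin{proof}
By Lemma \ref{minimal} there is a minimal presentation \eqref{tri}. The objects $X_0$ and $X_1$ are not both zero, by Lemma \ref{basic}(1). Put $\Lambda=A\times A$. Let $L=A$, with the first factor of $\Lambda$ acting on the left and the second acting on the right. Then $\B$ is a filtered basis of $L$. Put $V=V^0\sqcup V^1$, where $V^0$ is labelled by idempotents of the first factor and $V^1$ by idempotents of the second. We have
$$\Lambda_V=\End(X_0)\times\End(X_1),\qquad L_V=\C(X_1,X_0),\qquad [(a_0,a_1),f]=a_0f-fa_1 .$$
The element $f\in L_V$ is rigid by Lemma \ref{open} and indecomposable by Lemma \ref{minimal}. By Theorem \ref{forest} there are automorphisms $a_0,a_1$ such that $a_0fa_1^{-1}$ is a $\B$-tree. This morphism is radical, and Lemma \ref{basic}(3) completes the proof.
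\end{proof}

A presentation involves only finitely many indecomposable objects. So the theorem also applies to presentations by a rigid subcategory $\X$ with infinitely many indecomposable objects.

\subsection{Examples}

\begin{example}
Let $k$ be algebraically closed, and let $\C$ be a triangulated category with a cluster tilting subcategory $\X$. Every object of $\C$ has an $\X$-presentation \cite{IY}. Hence every indecomposable rigid object of $\C$ is the cone of a tree in $\X$. This applies to all Hom-finite generalized cluster categories. It also applies to any triangulated quotient $\mathcal A/\mathcal D$ arising from a mutation pair as in \cite{ZZ}, provided that the quotient has a cluster tilting subcategory.
\end{example}

\begin{example}[Ringel \cite{R}]
Let $Q$ be a finite quiver with $n$ vertices. Take $\Lambda=k^n$, and let $L$ be the bimodule with basis the arrows of $Q$. Then $L_V$ is the space of representations with basis $V$. The cokernel of $[-,w]$ is the space of self-extensions of the representation $w$, and $\Gamma(w)$ is its coefficient quiver. So Theorem \ref{forest} recovers the theorem that exceptional representations are tree modules.
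\end{example}

From now on, $A=kQ/I$ is a bound quiver algebra with $I$ admissible, and $k$ is arbitrary. For each $i\geq0$, choose paths of length $i$ whose images form a basis of $\rad^iA/\rad^{i+1}A$. Together they form a filtered basis $\B$ of $A$, which we fix. We call a $\B$-tree a \emph{tree of paths}.

A \emph{two-term complex} is a complex $X=(P_1\xrightarrow{f}P_0)$ of projective modules in degrees $-1$ and $0$. It is \emph{presilting} if $\Hom(X,X[1])=0$ in $\mathsf K^{\rm b}(\proj A)$. This means that every map $P_1\to P_0$ has the form $a_0f-fa_1$. Its \emph{$g$-vector} is $[P_0]-[P_1]\in K_0(\proj A)=\mathbb Z^n$. A module $M$ is \emph{$\tau$-rigid} if $\Hom_A(M,\tau M)=0$.

\begin{corollary}\label{tau}
Every indecomposable two-term presilting complex is isomorphic in $\mathsf K^{\rm b}(\proj A)$ to one whose differential is a tree of paths. Every indecomposable $\tau$-rigid module has a minimal projective presentation which is a tree of paths.
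\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main} for $\C=\mathsf K^{\rm b}(\proj A)$ and $U=A$.

Let $f\colon P_1\to P_0$ be a minimal projective presentation of an indecomposable $\tau$-rigid module $M$. The definition of $\tau$ gives an exact sequence
$$0\to\Hom_A(M,\tau M)\to\mathsf D\Hom_A(P_1,M)\to\mathsf D\Hom_A(P_0,M),$$
where $\mathsf D=\Hom_k(-,k)$; see \cite[Proposition 2.4]{AIR}. So every map $P_1\to M$ factors through $f$. By projectivity, every map $P_1\to P_0$ has the form $a_0f-fa_1$. Moreover $f$ is indecomposable, since $M$ is indecomposable and $f$ is minimal. Now apply Theorem \ref{forest} to the bimodule used in the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}\label{algorithm}
If a two-term presilting complex has a radical differential $f$, then all maps $a_0f-fa_1$ are radical. So $P_0$ and $P_1$ have no common summand, and they are determined by the $g$-vector. Theorem \ref{forest} thus recovers the fact that the complex is determined by its $g$-vector. It also decides whether a given vector $g\in\mathbb Z^n$ occurs, and constructs the complex if it does. Each step is a computation in linear algebra over $k$, and no general element has to be chosen.
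\end{remark}

\section{Coverings and hyperfiniteness}

\subsection{Galois coverings and twists}

Let $G$ be any group. A \emph{$G$-grading} of $A=kQ/I$ will mean an assignment of degrees in $G$ to the arrows of $Q$ for which $I$ is homogeneous. Galois coverings of the bound quiver with group $G$ are given by such gradings. Modules over the covering are graded $A$-modules, and the push-down functor forgets the grading \cite{G}. The \emph{shift} of a graded module $M$ by $g\in G$ has $M_h$ in degree $gh$. A module is \emph{gradable} if it is isomorphic to the underlying module of a graded module.

\begin{theorem}\label{cover}
Let $A$ be graded by an arbitrary group $G$.
\begin{itemize}
\item[\rm(1)] Every $\tau$-rigid module is gradable. Every two-term presilting complex is isomorphic to a two-term complex of graded projective modules.
\item[\rm(2)] Forgetting the grading gives a bijection between
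\begin{itemize}
\item[\rm(I)] indecomposable graded modules whose underlying module is $\tau$-rigid, up to isomorphism and shift;
\item[\rm(II)] indecomposable $\tau$-rigid modules, up to isomorphism.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Corollary \ref{tau} it suffices to grade a tree of paths $f=(f_{uv})$. Place the generator of the projective module at the vertex $u$ in degree $\gamma_u\in G$. Then $f$ preserves degrees if and only if $\gamma_v=\gamma_u\deg(f_{uv})$ for each edge. On a tree these equations can be solved by choosing $\gamma$ at one vertex and proceeding along the edges.

(2) Let $M$ be as in (I), and let $M'$ be an indecomposable summand of its underlying module. By (1), $M'$ is gradable; equip it with any grading. Choose module maps $i\colon M'\to M$ and $p\colon M\to M'$ with $pi=1$. Write $i=\sum_gi_g$ and $p=\sum_gp_g$, where the component with index $g$ sends degree $h$ to degree $gh$. Then $\sum_gp_{g^{-1}}i_g=1$. Since $\End_A(M')$ is local, some $p_{g^{-1}}i_g$ is invertible. So a shift of $M'$ is a graded summand of $M$, and hence is isomorphic to $M$. This shows that the map is well defined and injective. It is surjective by (1).
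\end{proof}

\begin{example}\label{sharp}
The assumption of $\tau$-rigidity cannot be weakened to the vanishing of self-extensions. Let $\operatorname{char}k\neq2$, and let $A$ be the incidence algebra of the poset of nonempty faces of a triangulation of $\mathbb{RP}^2$. Let $M$ be the representation with $k$ at every vertex and the identity on every arrow. Then
$$\Ext^i_A(M,M)\simeq H^i(\mathbb{RP}^2,k)=0\qquad(i>0).$$
A simplicial cocycle on the order complex representing the nonzero class of $H^1(\mathbb{RP}^2,\mathbb Z/2)$ defines a $\mathbb Z/2$-grading of $A$. A grading of $M$ would express this cocycle as a coboundary. So $M$ is not gradable, and in particular it is not the cokernel of a tree of paths.
\end{example}

Let $\omega\colon G\times G\to k^\times$ be a normalized $2$-cocycle. The \emph{twist} $A^\omega$ is the space $A$ with the product $a*b=\omega(g,h)ab$ for $a\in A_g$ and $b\in A_h$. It is again a graded bound quiver algebra with quiver $Q$. Recall that the \emph{$g$-fan} of $A$ consists of the cones in $\mathbb R^n$ spanned by the $g$-vectors of the indecomposable summands of a two-term presilting complex; see \cite{AHIKM1}.

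\begin{theorem}\label{twist}
There is a bijection between the isomorphism classes of two-term presilting complexes over $A$ and over $A^\omega$ which preserves $g$-vectors and the numbers $\dim\Hom(X,Y[i])$. In particular, $A$ and $A^\omega$ have the same $g$-fan and isomorphic posets of two-term silting complexes.
\end{theorem}

\begin{proof}
Let $k^\omega G$ be the twisted group algebra, with basis $(z_g)_{g\in G}$ and product $z_gz_h=\omega(g,h)z_{gh}$. We identify $A^\omega$ with the subalgebra $\bigoplus_gA_g\otimes z_g$ of $A\otimes k^\omega G$.

Consider maps between graded projective modules, written as matrices with respect to homogeneous generators of degrees $\gamma_u$. Say that a matrix $r$ has degree $g$ if each $r_{uv}$ has degree $\gamma_u^{-1}g\gamma_v$. Every matrix is uniquely a sum of such matrices. For $r$ of degree $g$ put
$$\Phi(r)_{uv}=r_{uv}\otimes z_{\gamma_u}^{-1}z_gz_{\gamma_v}.$$
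This extends to a linear bijection from matrices over $A$ to matrices over $A^\omega$ of the same format. If $f$ has degree $1$, then $\Phi(rf)=\Phi(r)\Phi(f)$ and $\Phi(fr)=\Phi(f)\Phi(r)$ whenever the products are defined.

Thus $\Phi$ sends graded two-term complexes $X,Y$ over $A$ to complexes $\Phi X,\Phi Y$ over $A^\omega$ with the same $g$-vectors, and it gives an isomorphism of the ungraded Hom complexes
$$\Hom^\bullet_A(X,Y)\simeq\Hom^\bullet_{A^\omega}(\Phi X,\Phi Y).$$
By Theorem \ref{cover}(1), this applies to all two-term presilting complexes. The same holds for $A^\omega$ and $\omega^{-1}$. Since presilting complexes are determined by their $g$-vectors, we obtain the bijection. It preserves direct sums, hence indecomposability. Finally, the order on silting complexes is defined by the vanishing of $\Hom(X,Y[1])$.
\end{proof}

\subsection{Hyperfiniteness}

\begin{definition}[Elek \cite{El}]
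A family of $A$-modules is \emph{hyperfinite} if for every $\epsilon>0$ there is a constant $C$ with the following property: every module $M$ in the family has a submodule of dimension at least $(1-\epsilon)\dim M$ which is a direct sum of modules of dimension at most $C$.
\end{definition}

A tree with vertices of large valency cannot in general be cut into small pieces by removing a small fraction of its edges. Indecomposability removes this obstacle.

\begin{lemma}\label{cut}
For every integer $r\geq1$ there is a constant $C(r)$, depending only on $A$ and $r$, with the following property. If a tree of paths with $d$ vertices is indecomposable as a morphism, then one can remove at most $3d/r$ edges so that every remaining component has at most $C(r)$ vertices.
\end{lemma}

\begin{proof}
Choose a root. The \emph{branch} at a vertex $v$ other than the root consists of $v$, its descendants, the edges between them, and the edge from $v$ to its parent. We record all labels, including whether a vertex belongs to $V^0$ or to $V^1$.

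We claim that no vertex $u$ has two children with isomorphic branches. Suppose that it does. Let $x_1,x_2$ run through the pairs of generators which correspond under the isomorphism. If $u\in V^0$, replace each $x_2$ by $x_2-x_1$. If $u\in V^1$, replace each $x_1$ by $x_1+x_2$. In both cases the matrix is unchanged, except that the entry joining $u$ to the second branch becomes zero. This contradicts indecomposability.

Call a vertex \emph{small} if it is not the root and its branch has fewer than $r$ vertices. Call it \emph{large} otherwise. There is a finite number $b(r)$ of isomorphism types of branches with fewer than $r$ vertices. By the claim, the branches at the small children of a large vertex contain at most $rb(r)$ vertices in total.

The large vertices form a subtree $\Gamma'$ containing the root. If $\Gamma'$ is a single vertex, we remove nothing. Otherwise, let $\ell$ be the number of large vertices without large children. Their branches are disjoint, so $\ell\leq d/r$. If $m(v)$ denotes the number of large children of a large vertex $v$, then
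$$\sum_{m(v)\geq2}m(v)\ \leq\ 2\sum_{m(v)\geq1}\bigl(m(v)-1\bigr)\ =\ 2(\ell-1).$$
For each $v$ with $m(v)\geq2$, remove the edges from $v$ to its large children. What remains of $\Gamma'$ is a disjoint union of paths. Remove every $r$-th edge of each of these paths. Altogether we have removed at most $2d/r+d/r$ edges, and each remaining component contains at most $r$ large vertices. We may take $C(r)=r(1+rb(r))$.
\end{proof}

\begin{theorem}\label{hyper}
For every bound quiver algebra $A$, the family of all $\tau$-rigid $A$-modules is hyperfinite.
\end{theorem}

\begin{proof}
For fixed $\epsilon$ and $C$, the required property passes to direct sums. So let $M$ be an indecomposable $\tau$-rigid module. By Corollary \ref{tau} it has a minimal projective presentation $f\colon P_1\to P_0$ which is a tree of paths, say with $d$ vertices. Put $a=\dim A$. The module $P_0$ has at most $\dim M$ indecomposable summands, and $P_1$ has at most $\dim P_0\leq a\dim M$. Hence $d\leq(1+a)\dim M$.

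Remove $m\leq3d/r$ edges as in Lemma \ref{cut}. The remaining matrix is a direct sum of maps $f_j\colon P_1^j\to P_0^j$ with $\dim P_0^j\leq aC(r)$. Call a vertex, and the corresponding projective summand, \emph{marked} if it is an end of a removed edge. There are at most $2m$ marked vertices.

Let $M_j$ be the quotient of $P_0^j$ by the images under $f_j$ of the unmarked summands of $P_1^j$. Let $K_j\subseteq M_j$ be the submodule generated by the marked summands of $P_0^j$ and by the images under $f_j$ of the marked summands of $P_1^j$. Then $\sum_j\dim K_j\leq2ma$. On unmarked summands of $P_1^j$, the maps $f$ and $f_j$ agree. On marked summands, their difference takes values in the marked summands of $P_0$. So there is a surjection
$$\bigoplus_jM_j\longrightarrow M$$
whose kernel is contained in $\bigoplus_jK_j$.

Choose a vector space complement $H_j$ of $K_j$ in $M_j$, and put
$$N_j=\{x\in M_j\mid xA\subseteq H_j\}.$$
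This is a submodule of $M_j$ of codimension at most $a\dim K_j$, and $N_j\cap K_j=0$. Hence $\bigoplus_jN_j$ embeds in $M$, with codimension at most
$$2ma^2\ \leq\ \frac{6a^2(1+a)}{r}\,\dim M .$$
Each $N_j$ has dimension at most $aC(r)$. It remains to choose $r\geq6a^2(1+a)/\epsilon$.
\end{proof}

Over a hereditary algebra, rigid modules are $\tau$-rigid. This gives the following extension of the result of \cite{Ec} mentioned in the introduction.

\begin{corollary}
For every finite acyclic quiver, the family of all exceptional representations is hyperfinite.
\end{corollary}

\end{document}
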